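\documentclass{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cat}{\mathrm{cat}_0}
\newcommand{\eo}{\mathrm{e}_0}

\begin{document}

\title[Lupton's Theorem on the Toomer Invariant]{A Short Proof of
Lupton's Theorem on the Rational Toomer Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an elliptic minimal algebra with homogeneous-length
differential, Lupton computed the rational category, showed that
every word length up to that number occurs in cohomology, and
estimated the degrees in which each length occurs. We give a short
proof of the whole theorem. Its main step is an inequality that
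needs only a few lines and holds without ellipticity.
\end{abstract}

\maketitle

\section{Introduction}

The rational Toomer invariant of a cohomology class measures how
deep the class lies in the word-length filtration of a minimal
model. When the differential sends every generator to a sum of words
of one fixed length $l$, cohomology is graded by word length, and
one can ask which lengths occur and in which degrees. Lupton's
theorem \cite[Th.2.2]{Lup02} addresses this for elliptic algebras.
The lengths that occur are exactly $0,1,\dots,e$, for an explicit
integer $e$ equal to the rational category. Moreover, each step from
one length to the next raises both the lowest and the highest degree
by at least the least degree of a generator.

We prove this result as Theorem~\ref{thm:main}. The idea is to study
the lowest degree of a class of length \emph{at least} $k$, instead
of length exactly $k$. This number cannot decrease when a generator
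of least degree is factored out, and the estimate on lowest degrees
follows at once (Lemma~\ref{lem:key}). It then remains to find the
length of the fundamental class (Lemma~\ref{lem:top}) and to apply
Poincar\'e duality. Section~3 contains an example and two comments,
none of which is needed for the proof.

\smallskip

\textsc{Earlier Work and Credits:} The formula for $e$ is due to
F\'elix and Halperin when $l=2$ \cite[Prop.10.6]{FH82}. For general
$l$ it was also obtained by Lechuga and Murillo \cite{LM02}, and as
a lower bound by Ghorbal and Jessup \cite{GJ01}. The absence of gaps
for $l=2$ also appears in work of Kahl and Vandembroucq \cite{KV02};
see the account in \cite{Ram15}. Rami \cite{Ram15} studies an
extension to non-homogeneous differentials, taking Lupton's theorem
as input. The only earlier proof of the full theorem known to us is
that of \cite{Lup02}. We take from it the induction on generators
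and the Wang and Gysin sequences, and Lemma~\ref{lem:top} is a
shortened form of its computation of $e$. Our contribution is
Lemma~\ref{lem:key}, which replaces the long part of that proof. Its
first assertion is in the spirit of the mapping theorem of
\cite{FH82}, which we do not use.

\smallskip

Our conventions are those of \cite{Lup02}; for background see
\cite{FHT01}. A \emph{minimal algebra} is a free graded commutative
algebra $\Lambda V$ over $\Q$, with $V$ of finite type and
concentrated in degrees $\geq2$, together with a differential of
degree $1$ such that $d(V)\subseteq\Lambda^{\geq2}V$. It is
\emph{elliptic} when $V$ and $H(\Lambda V)$ have finite dimension.
Its \emph{Toomer invariant} $\eo(\Lambda V)$ is the least $n$ for
which $\Lambda V\to\Lambda V/\Lambda^{>n}V$ is injective in
cohomology, and $\cat(\Lambda V)$ is its rational category.

We quote two general facts about an elliptic minimal algebra $A$.
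Both are used for the same purposes in \cite{Lup02}.
\begin{enumerate}
\item[(PD)] If $N$ is the top degree of $H(A)$, then
$H^N(A)\cong\Q$ and all the products
$H^i(A)\times H^{N-i}(A)\to H^N(A)$ are non-degenerate pairings
\cite[Th.3]{Hal77}.
\item[(FHL)] $\cat(A)=\eo(A)$. This holds whenever the cohomology
satisfies Poincar\'e duality \cite[Th.3]{FHL98}.
\end{enumerate}
The second serves only to include $\cat$ in the statement of the
theorem.

\section{Main Results}

Let $A=\Lambda V$ be a minimal algebra with differential of
\emph{homogeneous length} $l\geq2$, meaning that
$d(V)\subseteq\Lambda^lV$. Since $d$ raises word length by $l-1$,
the cohomology is a bigraded algebra
$H(A)=\bigoplus H^i_k(A)$, where $i$ is degree and $k$ is length.
The projection $A\to A/\Lambda^{>n}V$ is injective on
$H_{\leq n}(A)$ and kills $H_{>n}(A)$. Thus
\begin{equation}\label{eq:toomer}
\eo(A)=\sup\{k\mid H_k(A)\neq0\}.
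\end{equation}
For $k\geq0$, with the convention $\min\emptyset=\infty$, put
\[
n_k(A)=\min\{i\mid H^i_k(A)\neq0\},\qquad
\nu_k(A)=\min\{i\mid H^i_{\geq k}(A)\neq0\}.
\]

Suppose that $0<\dim V<\infty$, and let $x\in V$ be a non-zero
element of least degree $p$. Then $dx=0$, because $p+1<2p$. The
quotient $B=A/xA=\Lambda(V/\Q x)$ is again minimal with differential
of homogeneous length $l$. Multiplication by $x$ commutes with $d$
up to sign and gives a bijection $C\to xA$, where
\[
C=A \ \text{ if $p$ is even},\qquad C=B \ \text{ if $p$ is odd}.
\]
From $0\to xA\to A\to B\to0$ we therefore get a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to H^{i-p}_{k-1}(C)\xrightarrow{\,x\,}H^i_k(A)\to H^i_k(B)
\xrightarrow{\,\partial\,}H^{i-p+1}_{k+l-2}(C)\to\cdots.
\end{equation}
Note that $\partial$ lowers degree and does not lower length.

\begin{lemma}\label{lem:key}
Suppose that $0<\dim V<\infty$. For every $k\geq0$,
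\begin{enumerate}
\item[(i)] $\nu_k(B)\geq\nu_k(A)$;
\item[(ii)] $\nu_{k+1}(A)\geq\nu_k(A)+p$;
\item[(iii)] $n_{k+1}(A)\geq n_k(A)+p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $i=\nu_k(B)<\nu_k(A)$. Since $C$ is $A$ or $B$, we
have $\nu_k(C)\geq i>i-p+1$. So both ends of the exact sequence
\[
H^i_{\geq k}(A)\to H^i_{\geq k}(B)\to H^{i-p+1}_{\geq k}(C)
\]
vanish while its middle term does not, a contradiction.

(ii) We use induction on $\dim V$. The generators of $B$ have degree
at least $p$, so $\nu_{k+1}(B)\geq\nu_k(B)+p$. (When $\dim V=1$ this
holds because $B=\Q$ and the left side is $\infty$.) Exactness at
$H(A)$, followed by (i), gives
\[
\nu_{k+1}(A)\geq\min\{\nu_k(C)+p,\ \nu_{k+1}(B)\}\geq\nu_k(A)+p.
\]

(iii) By definition $\nu_k(A)=\min\{n_k(A),\nu_{k+1}(A)\}$, so (ii)
forces $\nu_k(A)=n_k(A)$ for every $k$. Now (iii) is a restatement
of (ii).
\end{proof}

Set
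\[
e(A)=\dim V^{\mathrm{odd}}+(l-2)\dim V^{\mathrm{even}}.
\]

\begin{lemma}\label{lem:top}
If $A$ is elliptic, then its top-degree cohomology is
one-dimensional and has length $e(A)$.
\end{lemma}

\begin{proof}
We use induction on $\dim V$, the case $V=0$ being clear. For large
$k$ we have $H_{\geq k}(A)=0$, hence $H_{\geq k}(B)=0$ by
Lemma~\ref{lem:key}(i). As $B$ has only finitely many monomials of
each length, it is elliptic. Let $N$ and $M$ be the top degrees of
$H(A)$ and $H(B)$.

If $p$ is odd and $i\geq M+p$, then $H^{i-1}(B)=H^i(B)=0$, so
$x\colon H^{i-p}(B)\to H^i(A)$ is bijective. Hence $x$ identifies
$H^M(B)$ with $H^N(A)$, raising length by $1$.

If $p$ is even and $i\geq N+p-1$, then $H^i(A)=H^{i+1}(A)=0$, so
$\partial\colon H^i(B)\to H^{i-p+1}(A)$ is bijective. Hence
$\partial$ identifies $H^M(B)$ with $H^N(A)$, raising length by
$l-2$.

In each case the increase in length is $e(A)-e(B)$.
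\end{proof}

\begin{theorem}[Lupton]\label{thm:main}
Let $A=\Lambda V$ be an elliptic minimal algebra with differential
of homogeneous length $l$, and let
$e=\dim V^{\mathrm{odd}}+(l-2)\dim V^{\mathrm{even}}$.
\begin{enumerate}
\item[(A)] $\cat(A)=\eo(A)=e$.
\item[(B)] $H_k(A)\neq0$ for $0\leq k\leq e$.
\item[(C)] Let $p$ be the least degree in which $V$ is non-zero, and
$N$ the top degree of $H(A)$. The lowest and highest degrees $n_k$
and $N_k$ of $H_k(A)$ satisfy
\begin{enumerate}
\item[(a)] $n_1=p$, and $n_{k+1}\geq n_k+p$ for $1\leq k\leq e-1$;
\item[(b)] $N_{k+1}\geq N_k+p$ for $0\leq k\leq e-2$, and
$N=N_e=N_{e-1}+p$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
The case $V=0$ is trivial, so let $V\neq0$. By Lemma~\ref{lem:top},
$H^N(A)=H^N_e(A)\neq0$. Lengths add under multiplication, so (PD)
makes $H^i_k(A)$ dual to $H^{N-i}_{e-k}(A)$. In particular
$H_k(A)=0$ for $k>e$. Part (A) follows from \eqref{eq:toomer} and
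(FHL).

Lemma~\ref{lem:key}(iii) says that $n_{k+1}\geq n_k+p$ for all $k$.
Since $n_e$ is finite, so are $n_0,\dots,n_{e-1}$, which is (B). The
class of $x$ shows that $n_1=p$, and this completes (a). Finally,
duality gives $N_k=N-n_{e-k}$, which together with $n_0=0$ turns (a)
into (b).
\end{proof}

\begin{remark}
In \cite{Lup02}, parts (B) and (C) are proved separately for the two
parities of $p$. The even case works with the highest degrees $N_k$.
It needs a second induction, on $k$, with three simultaneous
hypotheses, in which two Gysin sequences are spliced together and a
class is followed through $l-2$ multiplications by $x$.
Lemma~\ref{lem:key} replaces all of this. It also supplies the
ellipticity of $B$, which is quoted there from
\cite[Prop.1]{Hal77}.
\end{remark}

Since Lemma~\ref{lem:key} makes no use of ellipticity, we obtain a
little more than the theorem.

\begin{corollary}
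Let $A=\Lambda V$ be any minimal algebra with homogeneous-length
differential and with $V$ concentrated in degrees $\geq p$. If
$k\geq0$ and $H^i_{k+1}(A)\neq0$, then $H^j_k(A)\neq0$ for some
$j\leq i-p$. In particular, the lengths that occur in $H(A)$ have no
gaps.
\end{corollary}

\begin{proof}
The finitely generated subalgebra $\Lambda(V^{\leq i})$ is stable
under $d$ and agrees with $A$ in degrees $\leq i$. It thus has the
same cocycles and coboundaries as $A$ in these degrees. Apply
Lemma~\ref{lem:key}(iii) to it.
\end{proof}

\section{Examples and Comments}

A small example shows why it helps to treat all lengths $\geq k$
together.

\begin{example}
Let $A=\Lambda(x,y)$, with $|x|=2$ and $dy=x^l$, be the minimal
model of $\mathbb{C}P^{l-1}$. Then $e=l-1$ and $n_k=N_k=2k$ for
$0\leq k\leq e$, so every inequality in (C) is an equality. The
class $[y]\in H_1(B)$ does not lift to $H(A)$. It is detected
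instead by $\partial[y]=[x^{l-1}]\in H_{l-1}(A)$. For $l\geq3$,
then, the sequence \eqref{eq:les} relates $H_k(B)$ to two different
lengths in $H(A)$. The single number $\nu_k(A)$ controls both.
\end{example}

\begin{remark}
Lemma~\ref{lem:top} is the only place where we argue by cases. It
can be bypassed by the familiar device of regrading, at the price of
quoting Halperin's formula \cite[Th.3]{Hal77}
\[
N=\sum_{|v|\ \mathrm{odd}}|v|-\sum_{|v|\ \mathrm{even}}(|v|-1),
\]
in which $v$ runs over a homogeneous basis of $V$. Give a monomial
of degree $i$ and length $k$ the new degree $(2l-1)i-2k$. Parities
are unchanged and $d$ still has degree $1$, so we have another
elliptic minimal algebra. By the formula, its top degree is
$(2l-1)N-2e$. By (PD), the fundamental class spans the annihilator
of $H^+(A)$ in either grading. Its length $k$ therefore satisfies
$(2l-1)N-2k=(2l-1)N-2e$, that is, $k=e$.
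\end{remark}

\begin{remark}
Lupton also applies the theorem to models of nilmanifolds, which
have generators of degree $1$. Both of our lemmas allow such
generators, provided as usual that $V$ has a basis
$x=x_1,\dots,x_n$, ordered by degree, with
$dx_j\in\Lambda(x_1,\dots,x_{j-1})$. Indeed, if $p=1$, then
$\partial$ is induced by the degree-zero derivation $\theta$ of
$B=\Lambda(x_2,\dots,x_n)$ defined by $db=d_Bb+x\,\theta(b)$. Since
$\theta(x_j)\in\Lambda(x_2,\dots,x_{j-1})$, the map $\partial$ is
nilpotent on each $H^i_{\geq k}(B)$. It therefore has non-zero
kernel whenever that space is non-zero, which gives
Lemma~\ref{lem:key}(i). It also vanishes on the line $H^M(B)$, which
gives the isomorphism $H^M(B)\cong H^{M+1}(A)$ needed in
Lemma~\ref{lem:top}. The other steps are unchanged.
\end{remark}

\end{document}
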